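\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\ep{\varepsilon}
\newcommand\ue{u^{(\varepsilon)}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[It\^o's formula for $1\le p<\infty$]
{It\^o's formula for the $L_p$-norm, $1\le p<\infty$,
under a sharp local energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove continuity in $L_p$ and It\^o's formula for the $L_p$-norm,
for all $p>1$, of processes whose drift is in divergence form, and a
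formula of Tanaka type for $p=1$. The flux and the gradient need not
belong to dual spaces. Duality is replaced with a local energy
condition, which for uniformly parabolic SPDEs is necessary and
sufficient for the local formula.
\end{abstract}

\maketitle

\section{Introduction}

We work on a complete probability space $(\Omega,\cF,P)$ carrying a
complete filtration $\{\cF_t,t\ge0\}$, with predictable $\sigma$-field
$\cP$, and independent $\{\cF_t\}$-Wiener processes
$w^1_t,w^2_t,\dots$. Our object is a process $u_t$ with values in the
distributions on $\bR^d$ such that
\begin{equation}\label{eq}
du_t=(D_if^i_t+f^0_t)\,dt+g^k_t\,dw^k_t ,
\end{equation}
where $D_i=\partial/\partial x^i$ and repeated indices are summed.
Write $f=(f^1,\dots,f^d)$, $|g|=|g|_{\ell_2}$, and
$$
h=\tfrac12|g|^2-f^iD_iu .
$$
A formal computation gives
\begin{equation}\label{formal}
\begin{split}
d\|u_t\|_{L_p}^p={}&\int_{\bR^d}\big[p|u_t|^{p-2}u_tf^0_t
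+p(p-1)|u_t|^{p-2}h_t\big]\,dx\,dt\\
&+p\int_{\bR^d}|u_t|^{p-2}u_tg^k_t\,dx\,dw^k_t .
\end{split}
\end{equation}
Krylov \cite{Kr10} proved \eqref{formal}, together with the continuity
of $u_t$ in $L_p$, when $p\ge2$ and $u_0,u,Du,f^j,g$ are summable to the
power $p$ in all their variables.

This theorem has several successors. Gy\"ongy and Wu \cite{GW1,GW2}
added jumps, again for $p\ge2$. Formulas for integral functionals of
$W^1_2$-valued processes can be found in \cite{Kr13,DG,DHV}. For $p=2$,
Marinelli and Scarpa \cite{MS} let $f$ and $Du$ satisfy conjugate
conditions of Orlicz type. A formula with $p\ge2$ for a particular
equation not covered by \cite{Kr10} was recently obtained in
\cite{BBM}. Closest to our local result is Proposition 4.2 of
Sapountzoglou and Zimmermann \cite{SZ}, in which $Du\in L_q$,
$f\in L_{q/(q-1)}$, $f^0\in L_1$, $g\in L_2$, and continuity of $u_t$
in $L_1$ is assumed. For $g=0$ that continuity is a theorem of Porretta
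\cite{Po}.

In all these results $f$ and $Du$ lie, at least locally, in dual
spaces, and $g$ is locally square summable. For $p<2$ such assumptions
are unsuitable: they exclude even the heat equation with a general
initial value in $L_p$. Nor can one simply take $p<2$ in the theorem of
\cite{Kr10}, since it then becomes false (Example \ref{ex1}). We show
that the right substitute for duality is
\begin{equation}\label{intro}
\delta\iint\frac{|Du|^2+|f|^2}{(1+|u|)^{1+\delta}}\,dx\,dt\to0
\quad\text{as }\delta\downarrow0,
\end{equation}
locally in $x$. Under this condition, which does not involve $p$, and a
mild condition at infinity, continuity and It\^o's formula hold for
every $p>1$ as soon as $u_0\in L_p$ and the \emph{positive parts} of the
two terms in brackets in \eqref{formal} are summable. No moments are
needed. One cannot replace \eqref{intro} with boundedness of the same
quantity. As far as we know, the results are new both for $p<2$ and, in
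this generality, for $p\ge2$. We do not treat jumps, boundary
conditions, or Orlicz spaces.

As in \cite{Kr10} we mollify in $x$, and as in the theory of
renormalized solutions \cite{BM,SZ} we truncate $u$ at a high level. In
that theory the chain rule is a part of the definition of solution,
whereas here it has to be derived from \eqref{eq}. The main step is
Lemma \ref{flux}. It uses a mollifier which turns the divergence into a
finite difference, and an averaging over the scales of mollification.
That a weight built from $u$ itself might be harmless was suggested by
density theorems for Sobolev spaces whose weight is itself a Sobolev
function, see \cite{CF}. Limits like \eqref{intro} are familiar from
the theory of Jacobians \cite{IS}.

\section{Main results}

Fix a bounded stopping time $\tau$; an arbitrary one is handled by
passing to $\tau\wedge T$. All processes are considered on $[0,\tau]$.
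Set
$$
L_p=L_p(\bR^d),\quad C_R=(-R,R)^d,\quad Q_R=(0,\tau)\times C_R,
\quad 0<R\le\infty .
$$
We omit $dx\,dt$ in integrals over $Q_R$. We agree that $\sign0=0$ and
that $|u|^{p-2}=0$ where $u=0$. The letter $N$ stands for nonrandom
constants.

The first assumption does little more than give a meaning to
\eqref{eq}.

\begin{assumption}\label{A1}
The function $u_0$ is $\cF_0\otimes\cB(\bR^d)$-measurable, and
$f^0,\dots,f^d$ and the $\ell_2$-valued $g$ are
$\cP\otimes\cB(\bR^d)$-measurable. For almost all $(\omega,t)$ the
distribution $u_t$ belongs to $W^1_{1,\rm loc}$ and is given by a
$\cP\otimes\cB(\bR^d)$-measurable function. There is $r>1$ such that,
for all $R<\infty$, (a.s.)
$$
\int_{C_R}|u_0|\,dx+\int_{Q_R}(|u|+|f^0|+|f|^r)
+\int_0^\tau\Big(\int_{C_R}|g_t|\,dx\Big)^2dt<\infty .
$$
For each $\phi\in C_0^\infty$, almost surely for all $t\le\tau$,
$$
(u_t,\phi)=(u_0,\phi)+\int_0^t\big[(f^0_s,\phi)-(f^i_s,D_i\phi)\big]ds
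+\int_0^t(g^k_s,\phi)\,dw^k_s .
$$
\end{assumption}

Fix a number $q>2d/(d+1)$, the main case being $q=2$, and let
$$
q'=q/(q-1),\qquad\cE=|Du|^q+|f|^{q'} .
$$

\begin{assumption}\label{A2}
For each $R<\infty$, in probability,
\begin{equation}\label{energy}
\lim_{\delta\downarrow0}\ \delta\int_{Q_R}
\frac{\cE}{(1+|u|)^{1+\delta}}=0 .
\end{equation}
\end{assumption}

\begin{theorem}\label{main}
Let $p\in(1,\infty)$ and let Assumptions \ref{A1} and \ref{A2} hold.
Suppose that for each $a>0$, in probability,
\begin{equation}\label{infty}
\lim_{R\to\infty}R^{-1}\int_{Q_R}|f|I_{|u|>a}=0,
\end{equation}
and that (a.s.)
\begin{equation}\label{plus}
\|u_0\|_{L_p}^p+\int_{Q_\infty}\big[(|u|^{p-2}uf^0)_+
+|u|^{p-2}h_+\big]<\infty .
\end{equation}
Then on a set of full probability

(i) $u_t$, $t\le\tau$, is a continuous adapted $L_p$-valued process;

(ii) $|u|^{p-2}uf^0$ and $|u|^{p-2}h$ belong to $L_1(Q_\infty)$, and for
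all $t\le\tau$
\begin{equation}\label{ito}
\begin{split}
\|u_t\|^p_{L_p}={}&\|u_0\|^p_{L_p}+m_t\\
&+\int_0^t\!\!\int_{\bR^d}\big[p|u_s|^{p-2}u_sf^0_s
+p(p-1)|u_s|^{p-2}h_s\big]\,dx\,ds,
\end{split}
\end{equation}
where $m$ is a continuous local martingale.

If $|u_t|^{p-1}g^k_t\in L_1$ for all $k$ and almost all $(\omega,t)$,
in particular if $g^k_t\in L_p$, then the following stochastic integral
exists and
\begin{equation}\label{mart}
m_t=p\int_0^t\!\!\int_{\bR^d}|u_s|^{p-2}u_sg^k_s\,dx\,dw^k_s .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{infty} holds if $u,f\in L_p(Q_\infty)$ (a.s.).
Condition \eqref{energy} holds if $(1+|u|)^{p-2}\cE\in L_1(Q_R)$ (a.s.)
for some $p\ge1$. It also holds if
$e(K):=\int_{Q_R}\cE I_{|u|\le K}$ is $o(K)$ as $K\to\infty$, almost
surely or in the mean, because the expression in \eqref{energy} equals
$$
\delta(1+\delta)\int_0^\infty e(K)(1+K)^{-2-\delta}\,dK .
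$$
This is the behavior of the energy for equations with $L_1$ data
(cf.\ Definition 5.1 of \cite{SZ}).
\end{remark}

For $p=1$ the term containing $h$ is replaced with a decreasing
process.

\begin{theorem}\label{one}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $u_0\in L_1$ and
$(f^0\sign u)_+\in L_1(Q_\infty)$ (a.s.). Suppose that, in probability,
\begin{equation}\label{condone}
\lim_{R\to\infty}R^{-1}\int_{Q_R}|f|=0,\qquad
\lim_{a\downarrow0}a^{-1}\int_{Q_n}h_+I_{|u|<a}=0,\quad n=1,2,\dots
\end{equation}
Then on a set of full probability $u_t$ is a continuous adapted
$L_1$-valued process, $f^0\sign u\in L_1(Q_\infty)$, and for all
$t\le\tau$
$$
\|u_t\|_{L_1}=\|u_0\|_{L_1}+\int_0^t\!\!\int_{\bR^d}f^0_s\sign u_s
\,dx\,ds-\Lambda_t+m_t,
$$
where $\Lambda$ is continuous, adapted, and increasing, $\Lambda_0=0$,
and $m$ is a continuous local martingale. If $g^k_t\in L_1$ for all $k$
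and almost all $(\omega,t)$, then $m$ is given by \eqref{mart} with
$p=1$.
\end{theorem}

Both theorems rest on a local one.

\begin{theorem}\label{local}
Under Assumptions \ref{A1} and \ref{A2} the following holds.

(i) Almost surely, for all $R,K<\infty$, the function $u_t$,
$t\le\tau$, is continuous in $L_1(C_R)$, and
$(\cE+|g|^2)I_{|u|\le K}\in L_1(Q_R)$.

(ii) If $\chi\in C_0^\infty$, $\theta\in C^2(\bR)$, and $\theta''$ has
compact support, then almost surely for all $t\le\tau$
\begin{equation}\label{loc}
\begin{split}
(\theta(u_t),\chi)={}&(\theta(u_0),\chi)
+\int_0^t(\theta'(u_s)g^k_s,\chi)\,dw^k_s\\
&+\int_0^t\big[(\theta'(u_s)f^0_s+\theta''(u_s)h_s,\chi)
-(\theta'(u_s)f^i_s,D_i\chi)\big]\,ds .
\end{split}
\end{equation}

(iii) We have $g=0$ and $h=0$ almost everywhere on $\{u=0\}$.

Conversely, let Assumption \ref{A1} hold, and for a constant $c>0$ let
$(h+c\cE)_+\in L_1(Q_R)$ (a.s.) for all $R<\infty$. Then (i) and (ii)
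imply Assumption \ref{A2}.
\end{theorem}

The condition on $h+c\cE$ is satisfied, with $q=2$, if
$f^i=a^{ij}D_ju+\bar f^i$ and $g^k=\sigma^{ik}D_iu+\bar g^k$, where
$a,\sigma$ are bounded, $2a-\sigma\sigma^*$ is uniformly positive
definite, and $\bar f,\bar g\in L_2(Q_R)$ for all $R<\infty$. For such
equations \eqref{energy} singles out exactly those solutions, in the
sense of Assumption \ref{A1}, for which (i) and (ii) hold.

By (iii), our convention about $|u|^{p-2}$ is immaterial for $p=2$.
Therefore, by H\"older's inequality in $t$, the next statement contains
Theorem 2.1 of \cite{Kr10}, including its estimate.

\begin{corollary}\label{cor}
Let $p\ge2$, let Assumption \ref{A1} hold, and let (a.s.)
$$
\|u_0\|_{L_p}+\int_0^\tau\big(\|f^0_t\|_{L_p}+\|f_t\|^2_{L_p}
+\|Du_t\|^2_{L_p}+\|g_t\|^2_{L_p}\big)\,dt<\infty .
$$
Then all assertions of Theorem \ref{main}, including \eqref{mart}, are
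true, and with $N=N(p)$
\begin{equation}\label{est}
\begin{split}
E\sup_{t\le\tau}\|u_t\|^p_{L_p}\le{}&2E\|u_0\|^p_{L_p}
+NE\Big(\int_0^\tau\|f^0_t\|_{L_p}dt\Big)^p\\
&+NE\Big(\int_0^\tau\big(\|g_t\|_{L_p}^2
+\|f_t\|_{L_p}\|Du_t\|_{L_p}\big)dt\Big)^{p/2}.
\end{split}
\end{equation}
\end{corollary}

Sections \ref{aux} and \ref{smooth} contain the tools. Theorem
\ref{local} is proved in Section \ref{seclocal} and the other results in
Section \ref{secmain}. Section \ref{secex} gives two counterexamples.

\section{Auxiliary results}\label{aux}

We write ``u.p.'' for ``uniformly on $[0,\tau]$ in probability''. Recall
that a u.p.\ limit of continuous local martingales is a continuous
local martingale, and that continuous local martingales starting at
zero tend to zero u.p.\ if and only if their quadratic variations at
$\tau$ tend to zero in probability.

The first part of the next lemma is a form of Lenglart's inequality
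\cite{Le}.

\begin{lemma}\label{dom}
Let all processes below be continuous and adapted, and let $m,m^n$ be
local martingales starting at zero.

(i) If $0\le U\le Y+m$ and $Y$ is increasing, then for $a,b>0$
$$
P(\sup_{t\le\tau}U_t\ge a)\le b/a+P(Y_\tau\ge b).
$$

(ii) Let $X^n=X^n_0+A^n-B^n+z^n+m^n$, where $A^n_0=B^n_0=0$. Assume that
$X^{n+1}\ge X^n$, that $A^{n+1}-A^n$ and $B^{n+1}-B^n$ are increasing in
$t$, that $\sup_n(X^n_0+A^n_\tau)<\infty$ (a.s.), and that $z^n\to0$
u.p. Then $X^n,A^n,B^n,m^n$ converge u.p.
\end{lemma}

Proof. (i) Let $\gamma=\tau\wedge\inf\{t:Y_t\ge b\}$. The local
martingale $b+m_{t\wedge\gamma}$ is nonnegative, so it reaches $a$ with
probability at most $b/a$. On the event $\{Y_\tau<b\}$ it dominates $U$.

(ii) The sequences $X^n_0$ and $A^n_\tau$ increase to finite limits. In
particular, $A^n$ converges uniformly. For $l>n$ apply (i) to $m^l-m^n$
and
$$
U=X^l-X^n+B^l-B^n,\quad
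Y_t=X^l_0-X^n_0+A^l_t-A^n_t+\sup_{s\le t}|z^l_s-z^n_s| .
$$
Since $Y_\tau\to0$ in probability as $l,n\to\infty$, both $X^n$ and
$B^n$ are Cauchy sequences u.p. Hence so is $m^n$. \qed

\begin{lemma}\label{select}
If $\xi_j\ge0$ are random variables and
$n^{-1}\sum_{j=n+1}^{2n}\xi_j\to0$ in probability, then $\xi_j\to0$ in
probability along a nonrandom subsequence.
\end{lemma}

Indeed, by concavity,
$$
\min_{n<j\le2n}E(1\wedge\xi_j)\le
E\Big(1\wedge\frac1n\sum_{j=n+1}^{2n}\xi_j\Big).
$$

The inequality $q>2d/(d+1)$ means that $1/q-1/d<1-1/q$. Hence we can fix
$\alpha\in(1,q)$ close to $1$ and $\nu\in(1,q)$ close to $q$ such that
\begin{equation}\label{exp}
\frac1\nu-\frac1d<\frac1\beta,\qquad\text{where }\beta=\frac q{q-\alpha}.
\end{equation}
From now on $\ep\in\{1,2^{-1},2^{-2},\dots\}$. For $v\in L_{1,\rm loc}$
and $K>0$ introduce
$$
O_\ep v(y)=\ep^{-d}\int_{y+C_{3\ep}}|v(z)-v(y)|\,dz,\qquad
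M_Kv=\sup_\ep\frac1\ep\Big(1\wedge\frac{O_\ep v}K\Big).
$$
Thus $M_K$ is a truncated version of the maximal function of Calder\'on
\cite{Ca}. Owing to the truncation, it admits an estimate with a weight
that decays faster than $1/|v|$.

\begin{lemma}\label{max}
If $v\in W^1_{1,\rm loc}$, then with $N=N(d,q)$
$$
K^{q-1}\int_{C_{R+1}}(M_Kv)^qI_{|v|\le K}\,dx\le
NK^{\alpha-1}\int_{C_{R+4}}\frac{|Dv|^q}{(K+|v|)^\alpha}\,dx .
$$
\end{lemma}

Proof. Replacing $v$ with $v/K$, we may take $K=1$. We may also suppose
that the right-hand side is finite. Let
$$
V=\big((1+|v|)^{1/\beta}-1\big)\sign v,\quad\text{so that}\quad
|DV|^q=\beta^{-q}|Dv|^q(1+|v|)^{-\alpha}.
$$
Let $H^\nu$ be the Hardy--Littlewood maximal function, over cubes, of
$|DV|^\nu I_{C_{R+4}}$. Denote averages over a cube $C$ by $(\cdot)_C$.
For $y\in C_{R+1}$ and $C=y+C_{3\ep}$ the Sobolev--Poincar\'e
inequality, which applies by \eqref{exp}, gives
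$$
\big(|V-(V)_C|^\beta\big)_C^{1/\beta}
\le N\ep\big(|DV|^\nu\big)_C^{1/\nu}\le N\ep H(y).
$$
If $y$ is a Lebesgue point of $V$, then by adding these estimates for
$\ep,\ep/2,\dots$ we get $|V(y)-(V)_C|\le N\ep H(y)$. Consequently,
$$
\big(|V-V(y)|^\beta\big)_C^{1/\beta}\le N\ep H(y).
$$
Let also $|v(y)|\le1$. Then $|V(y)|\le1$, and since
$v=((1+|V|)^\beta-1)\sign V$,
$$
|v(z)-v(y)|\le N|V(z)-V(y)|+N|V(z)-V(y)|^\beta .
$$
It follows that $O_\ep v(y)\le N\ep H(y)+N(\ep H(y))^\beta$. By
considering separately the cases $\ep H(y)\le1$ and $\ep H(y)>1$, we
find that $1\wedge O_\ep v(y)\le N\ep H(y)$. Thus $M_1v(y)\le NH(y)$. As
$q/\nu>1$, the maximal theorem finishes the proof. \qed

\section{Mollifying the divergence term}\label{smooth}

Take a nonnegative $\xi\in C_0^\infty((-1,0))$ with unit integral and
its Steklov average $\rho(a)=\int_{a-1}^a\xi(b)\,db$. Define
$$
\zeta(x)=\prod_{j}\rho(x^j),\qquad
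\zeta^i(x)=\xi(x^i)\prod_{j\ne i}\rho(x^j).
$$
These are nonnegative functions of class $C_0^\infty(C_1)$ with unit
integral, $\zeta\le1$, and $D_i\zeta(x)=\zeta^i(x)-\zeta^i(x-e_i)$, where
$e_i$ is the $i$th basis vector. Let $\zeta_\ep=\ep^{-d}\zeta(\cdot/\ep)$,
define $\zeta^i_\ep$ likewise, and set
$$
v^{(\ep)}=v*\zeta_\ep,\quad T_iv=v(\cdot+\ep e_i),\quad
\Delta_iv=\ep^{-1}(T_iv-v).
$$
For each $i$ let $F^i_\ep$ be the convolution of $f^i$ with
$\zeta^i_\ep$. Then for bounded $\phi$ with compact support
\begin{equation}\label{parts}
(D_if^{i(\ep)},\phi)=-(F^i_\ep,\Delta_i\phi).
\end{equation}
The advantage over the usual integration by parts is that
$|\Delta_i\phi|\le2\ep^{-1}\sup|\phi|$, however steep $\phi$ is.

For $K\ge1$ let $\Psi(K)$ be the set of functions $\psi:\bR\to[-1,1]$
which have Lipschitz constant at most $1/K$ and are constant on each of
the half-lines $(-\infty,-K/2]$ and $[K/2,\infty)$.

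\begin{lemma}\label{flux}
Let Assumptions \ref{A1} and \ref{A2} hold and fix $R<\infty$. There are
(a.s.) finite random variables $W(K),J(\ep)\ge0$ such that

(i) for all $K\ge1$, $\psi\in\Psi(K)$, and $\ep$, with $N=N(d,q)$,
$$
\sum_i\int_{Q_R}|F^i_\ep|\,|\Delta_i\psi(\ue)|\le NW(K)+NJ(\ep);
$$

(ii) $W(K)\to0$ in probability along a nonrandom sequence
$K\to\infty$, and $J(\ep)\to0$ in probability along a nonrandom sequence
$\ep\to0$.
\end{lemma}

Proof. Let $G_\ep=\{|u|>1,\ O_\ep u>|u|/2\}$ and
$$
W(K)=K^{\alpha-1}\int_{Q_{R+4}}\frac{\cE}{(K+|u|)^\alpha},\qquad
J(\ep)=\frac1\ep\int_{Q_{R+1}}|f|I_{G_\ep}.
$$
Since $\alpha>1$, \eqref{energy} shows that $W(K)<\infty$ (a.s.). By
Young's inequality, $|f|M_Ku\le K^{-1}|f|^{q'}+K^{q-1}(M_Ku)^q$, so that
Lemma \ref{max} yields
\begin{equation}\label{level}
\int_{Q_{R+1}}|f|\,(M_Ku)\,I_{|u|\le K}\le NW(K).
\end{equation}

We fix $(\omega,t)$ for a moment. If $x\in y+C_\ep$, then both $\ue(x)$
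and $T_i\ue(x)$ differ from $u(y)$ by at most $O_\ep u(y)$. Hence
$$
|\Delta_i\psi(\ue)(x)|\le2M_Ku(y).
$$
If $|u(y)|>K$ and $y\notin G_\ep$, then these two values lie in the same
half-line on which $\psi$ is constant, and $\Delta_i\psi(\ue)(x)=0$. So
in all cases
$$
|\Delta_i\psi(\ue)(x)|\le2M_Ku(y)I_{|u(y)|\le K}+2\ep^{-1}I_{G_\ep}(y).
$$
We multiply this by $|f(y)|\zeta^i_\ep(x-y)$, integrate in $y$ and in
$(t,x)\in Q_R$, and use \eqref{level}. This gives (i).

To prove (ii), let $\delta=1/n\le(\alpha-1)/2$. For $a\ge0$,
$$
\sum_{j=0}^n\frac{2^{j(\alpha-1)}}{(2^j+a)^\alpha}
\le2\sum_{j=0}^\infty\frac{2^{j(\alpha-1-\delta)}}{(2^j+a)^\alpha}
\le\frac{N(\alpha)}{(1+a)^{1+\delta}},
$$
as one sees by bounding the denominator from below by $(1+a)^\alpha$ if
$2^j\le1+a$ and by $2^{j\alpha}$ otherwise. Now \eqref{energy} implies
that, in probability,
\begin{equation}\label{cesaro}
\lim_{n\to\infty}\frac1n\sum_{j=0}^nW(2^j)=0 .
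\end{equation}
Lemma \ref{select} gives the assertion about $W$.

Next, take a point at which $2^{j-1}<|u|\le2^j$, $j\ge1$. If it belongs
to $G_\ep$, then $2^{-j}O_\ep u>1/4$, and therefore
$\ep^{-1}\le4M_{2^j}u$. By summing a geometric progression we see that
at this point
$$
\sum_\ep\ep^{-1}I_{G_\ep}\le8M_{2^j}u .
$$
Thus \eqref{level} controls the contribution of one dyadic level of
$|u|$ to all scales together. Fix an integer $l$ with $l(1-1/r)>2$. By
treating the levels $j\le ln$ in this way and the others crudely, we
obtain
$$
\frac1n\sum_{k=n+1}^{2n}J(2^{-k})\le\frac Nn\sum_{j=1}^{ln}W(2^j)
+4^n\int_{Q_{R+1}}|f|I_{|u|>2^{ln}} .
$$
The first term on the right tends to zero in probability by
\eqref{cesaro}. By H\"older's and Chebyshev's inequalities the second
one is at most
$$
4^n\|f\|_{L_r(Q_{R+1})}\big(2^{-ln}\|u\|_{L_1(Q_{R+1})}\big)^{1-1/r},
$$
which tends to zero (a.s.). It remains to use Lemma \ref{select} again.
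\qed

\begin{remark}
If $\cE\in L_1(Q_R)$ (a.s.) for all $R<\infty$, then our results hold
for any $q>1$. Indeed, Lemma \ref{max} is true with $\alpha=0$,
$\beta=1$ for all such $q$, and with this $\alpha$ relation
\eqref{cesaro} is obvious. The restriction on $q$ is used nowhere else.
\end{remark}

\section{It\^o's formula in the local case}\label{seclocal}

Here we prove Theorem \ref{local}. Fix $R>3$. Passages to the limit as
$\ep\to0$ or $K\to\infty$ are made along the sequences of Lemma
\ref{flux}, and $o(1)$ denotes random variables that tend to zero in
probability as $\ep\to0$, the other parameters being fixed.

\smallskip
\emph{Step 1. The mollified process.}
Let $n>d/2$, so that the Hilbert space $\mathcal H=W^n_2(C_R)$ is
embedded in $C(\bar C_R)$. By Assumption \ref{A1} and Minkowski's
inequality,
$$
u_0^{(\ep)}+\int_0^t(D_if^{i(\ep)}_s+f^{0(\ep)}_s)\,ds
+\int_0^tg^{k(\ep)}_s\,dw^k_s
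$$
is a continuous $\mathcal H$-valued It\^o process. Almost surely it
equals $\ue_t(x)$ for all $t$ and all rational $x\in C_R$, and hence for
all $x\in C_R$. As $R$ is arbitrary, $\ue$ is (a.s.) jointly continuous
in $(t,x)$. This is true for every value of $\ep$.

We use It\^o's formula in $\mathcal H$, which is valid for functionals
whose first two Fr\'echet derivatives are uniformly continuous on
bounded sets \cite[Chapter 4]{DZ}. Let $S$ be a smooth function on $\bR$
and $\phi\in C_0^\infty(C_R)$. By \eqref{parts} and the rule
$\Delta_i(\phi\psi)=\phi\Delta_i\psi+(T_i\psi)\Delta_i\phi$ (no
summation),
\begin{equation}\label{moll}
d(S(\ue_t),\phi)=L^\ep_t(S,\phi)\,dt
+(S'(\ue_t)g^{k(\ep)}_t,\phi)\,dw^k_t,
\end{equation}
where
\begin{gather*}
L^\ep(S,\phi)=\big(S'(\ue)f^{0(\ep)}+\varrho^\ep(S),\phi\big)
-\sum_i\big(S'(T_i\ue)F^i_\ep,\Delta_i\phi\big),\\
\varrho^\ep(S)=\tfrac12S''(\ue)|g^{(\ep)}|^2-F^i_\ep\Delta_iS'(\ue).
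\end{gather*}
If $S'$ is bounded, then (a.s.), for each $i$, as $\ep\to0$
\begin{equation}\label{conv}
\begin{gathered}
S'(\ue)f^{0(\ep)}\to S'(u)f^0,\quad S'(T_i\ue)F^i_\ep\to S'(u)f^i
\quad\text{in }L_1(Q_{R+1}),\\
S'(\ue)g^{(\ep)}\to S'(u)g\quad\text{in }L_2((0,\tau),L_1(C_{R+1})).
\end{gathered}
\end{equation}
Indeed, $\ue$, $T_i\ue$, $f^{0(\ep)}$, $F^i_\ep$, $g^{(\ep)}$ are
convolutions with approximate identities. Therefore the products
converge in $L_1(C_{R+1})$ for almost all $t$, and the dominated
convergence theorem applies in $t$.

\smallskip
\emph{Step 2. Large values of $\ue$.}
Fix a smooth even function $\Theta$ such that
$$
\Theta(0)=0,\qquad I_{[-1/4,1/4]}\le\Theta''\le I_{[-1/2,1/2]},
$$
and let $\Theta_K(a)=K\Theta(a/K)$. Then $\Theta_K'\in\Psi(K)$,
$0\le\Theta_K(a)\le|a|$, and $\Theta_K,\Theta_K'\to0$ pointwise as
$K\to\infty$. Take a nonnegative $\phi\in C_0^\infty(C_R)$ equal to one
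on $C_{R-1}$, and set
$$
Z(K,\ep)=\sup_{t\le\tau}\int_{C_{R-1}}\Theta_K(\ue_t)\,dx
+\int_{Q_{R-1}}\Theta_K''(\ue)|g^{(\ep)}|^2,
$$
\begin{align*}
Y(K)={}&W(K)+(\Theta_K(u_0),\phi)
+\int_{Q_R}|\Theta_K'(u)|\,(\phi|f^0|+|f|\,|D\phi|)\\
&+\sup_{t\le\tau}\Big|\int_0^t(\Theta'_K(u_s)g^k_s,\phi)\,dw^k_s\Big| .
\end{align*}
Write \eqref{moll} for $S=\Theta_K$ in the integral form:
\begin{equation}\label{balance}
(\Theta_K(\ue_t),\phi)
=\frac12\int_0^t(\Theta_K''(\ue_s)|g_s^{(\ep)}|^2,\phi)\,ds+V_t ,
\end{equation}
where $V$ collects all the remaining terms. By Lemma \ref{flux} and
\eqref{conv},
\begin{equation}\label{V}
\sup_{t\le\tau}|V_t|\le NY(K)+o(1).
\end{equation}
Also, $Y(K)<\infty$ (a.s.), and $Y(K)\to0$ in probability as
$K\to\infty$, by Lemma \ref{flux} and the dominated convergence theorem,
which in the last term is applied to the quadratic variation.

The two nonnegative terms in \eqref{balance} stand on opposite sides,
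so that \eqref{V} alone bounds neither of them. We use the fact that the
integral in \eqref{balance}, call it $A_t$ (with the factor $1/2$), is
increasing. For $t\le\tau-\sigma$, where $\sigma>0$,
\begin{equation}\label{before}
A_t\le\frac1\sigma\int_{Q_R}\phi\,\Theta_K(\ue)+\sup_{s\le\tau}|V_s| .
\end{equation}
Near $\tau$ this argument needs information on $u$ beyond its
summability in $t$. We therefore make explicit the following
requirement, which is \emph{to be read as a part of Assumption \ref{A1}}
in Theorems \ref{main}, \ref{one}, and \ref{local}: for every
$R<\infty$,
\begin{equation}\label{extra}
\lim_{\delta\downarrow0}\ \delta\int_{Q_R}
\frac{h_+}{(1+|u|)^{1+\delta}}=0\quad\text{in probability.}
\end{equation}
It follows from \eqref{plus}, from the hypotheses of Corollary
\ref{cor}, and from the condition $(h+c\cE)_+\in L_1(Q_R)$. Thus it adds
nothing to Theorem \ref{main}, to Corollary \ref{cor}, or to the
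characterization for parabolic equations. It is an additional hypothesis
in Theorem \ref{one} and in the direct part of Theorem \ref{local}, and
it is used only at the terminal time, in Step 6.

Fix $\sigma\in(0,1)$. In Steps 3--5 all suprema and integrals in $t$,
including those in the definitions of $Z$ and $Q_{R-1}$, are restricted
to $t\le\tau-\sigma$, and are zero if $\tau<\sigma$. This is only a
restriction of identities valid on $[0,\tau]$, so it does not matter
that $\tau-\sigma$ is not a stopping time. With this understanding
\eqref{balance}--\eqref{before} give
\begin{equation}\label{Z}
Z(K,\ep)\le NY_\sigma(K)+o(1),\qquad
Y_\sigma(K):=Y(K)+\frac1\sigma\int_0^\tau(\Theta_K(u_t),\phi)\,dt ,
\end{equation}
and $Y_\sigma(K)\to0$ in probability as $K\to\infty$. By Fatou's lemma,
$|g|^2I_{|u|\le K/4}\in L_1(Q_{R-1})$ (a.s.) for every $K$. The same is
true for $\cE$ in place of $|g|^2$, since $W(K)<\infty$.

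\smallskip
\emph{Step 3. Truncation and a second mollification.}
Fix a smooth odd $S$ such that $0\le S'\le1$, $S(a)=a$ for $|a|\le1/8$,
and $S'(a)=0$ for $|a|\ge1/4$. Let $S_K(a)=KS(a/K)$. Then, with an
absolute constant $N$,
$$
|a-S_K(a)|\le N\Theta_K(a),\quad|S_K''|\le N\Theta_K'',\quad
N^{-1}S'_K\in\Psi(K).
$$
Hence, for $v^\ep=S_K(\ue)$, by \eqref{Z} and Lemma \ref{flux},
\begin{equation}\label{err}
\sup_t\int_{C_{R-1}}|\ue_t-v^\ep_t|\,dx
+\int_{Q_{R-1}}|\varrho^\ep(S_K)|\le NY_\sigma(K)+o(1).
\end{equation}
Set $v=S_K(u)$, $\tilde f^j=S_K'(u)f^j$, $\tilde g=S'_K(u)g$. By Step 2,
(a.s.)
\begin{equation}\label{dual}
Dv\in L_q(Q_{R-1}),\quad\tilde f\in L_{q'}(Q_{R-1}),\quad
\tilde g\in L_2(Q_{R-1}),\quad\tilde f^0\in L_1(Q_{R-1}).
\end{equation}

Take $\chi\in C_0^\infty(C_{R-2})$ and $\theta$ as in the theorem. For
$\eta,\eta'\in\{1,2^{-1},\dots\}$ let $\Pi$ be the convolution with
either $\zeta_\eta$ or $\zeta_\eta-\zeta_{\eta'}$, and let $\Pi^*$ be its
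adjoint. Apply It\^o's formula to the functional
$z\mapsto(\theta(\Pi S_K(z)),\chi)$ on $\mathcal H$. With
$\phi^\ep_t=\Pi^*(\chi\theta'(\Pi v^\ep_t))$ we get
\begin{equation}\label{second}
\begin{split}
d(\theta(\Pi v^\ep_t),\chi)={}&L^\ep_t(S_K,\phi^\ep_t)\,dt
+(S'_K(\ue_t)g_t^{k(\ep)},\phi^\ep_t)\,dw^k_t\\
&+\tfrac12\big(\theta''(\Pi v^\ep_t)\,
|\Pi(S_K'(\ue_t)g_t^{(\ep)})|^2,\chi\big)\,dt .
\end{split}
\end{equation}
The functions $\phi^\ep_t$ vanish outside $C_{R-1}$ and are bounded by
$2\sup|\chi|\sup|\theta'|$. Therefore, by \eqref{err}, dropping the term
with $\varrho^\ep$ from the integral form of \eqref{second} and replacing
$v^\ep_t$ with $\ue_t$ on its left produces an error of at most
$NY_\sigma(K)+o(1)$. Here $N$ is independent of $K$ and $\Pi$.

Let $\ep\to0$, with $K$ and $\Pi$ fixed. Then
$\Pi\ue=(\Pi u)^{(\ep)}\to\Pi u$ uniformly in $t$ and locally uniformly
in $x$, because $\Pi u$ is jointly continuous. For $t=0$ and almost all
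$t$ we have $v_t^\ep\to v_t$ in $L_{1,\rm loc}$. For such $t$,
$\Pi v^\ep_t\to\Pi v_t$ locally uniformly, and $\phi^\ep_t$ and
$\Delta_i\phi^\ep_t$ converge uniformly to $\Pi^*(\chi\theta'(\Pi v_t))$
and to its derivative in $x^i$. They are also bounded uniformly in $t$
and $\ep$. Together with \eqref{conv} this allows us to pass to the limit
u.p.\ in all remaining terms. We conclude that (a.s.)
\begin{equation}\label{key}
\sup_t|(\theta(\Pi u_t),\chi)-\Phi_t(K,\Pi)|\le NY_\sigma(K),
\end{equation}
where $N$ is independent of $K$ and $\Pi$, and
\begin{align*}
\Phi_t(K,\Pi)={}&(\theta(\Pi v_0),\chi)
+\int_0^t(\theta'(\Pi v_s)\Pi\tilde g^k_s,\chi)\,dw^k_s\\
&+\int_0^t\big(\theta'(\Pi v_s),\,
\chi\Pi\tilde f^0_s-(D_i\chi)\Pi\tilde f^i_s\big)\,ds\\
&+\int_0^t\big(\chi\theta''(\Pi v_s),\,\tfrac12|\Pi\tilde g_s|^2
-(\Pi\tilde f^i_s)\Pi D_iv_s\big)\,ds .
\end{align*}

\smallskip
\emph{Step 4. Continuity before $\tau$.}
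Take the kernel $\zeta_\eta-\zeta_{\eta'}$, $\theta=\Theta$, and
$\chi\ge0$ equal to one on $C_{R-3}$. As $\eta,\eta'\to0$, the images
under $\Pi$ of the four functions in \eqref{dual} tend to zero in the
corresponding spaces on $Q_{R-2}$, and $\Pi v_0\to0$ in $L_1(C_{R-2})$.
Hence $\sup_t|\Phi_t(K,\Pi)|\to0$ in probability. (For the stochastic
integral we use that $\Pi\tilde g\to0$ in
$L_2((0,\tau),L_1(C_{R-2}))$, on the whole interval.) By letting
$K\to\infty$ afterwards, we obtain from \eqref{key} that
$$
\sup_t\int_{C_{R-3}}\Theta(u^{(\eta)}_t-u^{(\eta')}_t)\,dx\to0
$$
in probability. For each $b>0$ we have $|a|\le b+N(b)\Theta(a)$. So a
subsequence of the continuous processes $u^{(\eta)}$ converges (a.s.) in
$L_1(C_{R-3})$ uniformly in $t\le\tau-\sigma$. The limit is $u_t$ for
all these $t$, since $u_t^{(\eta)}\to u_t$ as distributions. As $R$ and
$\sigma$ are arbitrary, $u_t$ is continuous in $L_{1,\rm loc}$ on
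$[0,\tau)$.

\smallskip
\emph{Step 5. The formula before $\tau$.}
Now take the kernel $\zeta_\eta$ and let $\eta\to0$. By Step 4 and
\eqref{dual}, estimate \eqref{key} remains true with the identity in
place of $\Pi$. If $K$ is so large that $\theta''$ vanishes outside
$(-K/8,K/8)$, then
$$
\theta''(v)\big(\tfrac12|\tilde g|^2-\tilde f^iD_iv\big)=\theta''(u)h .
$$
In the other terms we let $K\to\infty$ by the dominated convergence
theorem. This proves \eqref{loc} for $t<\tau$.

\smallskip
\emph{Step 6. The terminal time.}
We return to the original meaning of $Q_R$. Since
$\Theta_K''(u)\le NK^{\alpha-1}(K+|u|)^{-\alpha}$, the proof of
\eqref{cesaro}, with $\cE+h_+$ in place of $\cE$, and \eqref{extra} show
that the sequence $K\to\infty$ can be chosen so that, in addition,
$$
\bar Y(K):=Y(K)+\int_{Q_R}\phi\,\Theta_K''(u)h_+\to0
$$
in probability. Also $\bar Y(K)<\infty$ (a.s.) for every $K$. Formula
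\eqref{loc} for $t<\tau$, with $\theta=\Theta_K$ and $\chi=\phi$, shows
that
$$
(\Theta_K(u_t),\phi)\le\bar Y(K),\qquad t<\tau .
$$
By Jensen's inequality $\int_{C_{R-2}}\Theta_K(\ue_t)\,dx\le\bar Y(K)$
for $t<\tau$. This extends to $t=\tau$ by the continuity of $\ue$, and
if $\tau=0$ it holds by the definition of $Y(K)$.

Now write \eqref{balance} and \eqref{V} with $R-2$ in place of $R$ and a
corresponding cut-off function $\phi$. We keep the same $W$, $J$, and
sequences, which is allowed since $Q_{R-2}\subset Q_R$. The left-hand
side of \eqref{balance} has just been bounded on all of $[0,\tau]$.
Hence \eqref{Z} holds for $R-2$, with no restriction on $t$, and with
$Y_\sigma(K)$ replaced with finite random variables which tend to zero in
probability as $K\to\infty$. Nothing else about $Y_\sigma(K)$ was used
after \eqref{Z}. Repeating the end of Step 2 and Steps 3--5 on
$[0,\tau]$, we get (i) and (ii).

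To prove (iii), take $\theta(a)=n^{-2}\Theta(na)$ and $\chi\ge0$ in
\eqref{loc} and let $n\to\infty$. This gives
$\int_{Q_\infty}\chi hI_{u=0}=0$. Since $Du=0$ almost everywhere on
$\{u=0\}$, we have $h=|g|^2/2$ there, and (iii) follows.

\smallskip
\emph{Step 7. The converse.}
Let $\lambda$ be a continuous even function such that
$I_{[-1,1]}\le\lambda\le I_{[-2,2]}$. Define $\theta$ by
$$
\theta(0)=\theta'(0)=0,\qquad
\theta''(a)=\delta(1+|a|)^{-1-\delta}\lambda(a/n).
$$
With $\vartheta(a)=1-(1+|a|)^{-\delta}$ we have $|\theta'|\le\vartheta$
and $0\le\theta(a)\le|a|\vartheta(a)$. For $\chi\ge0$, \eqref{loc} gives
$$
c\int_0^t(\theta''(u_s)\cE_s,\chi)\,ds\le Y_t+m_t,
$$
where $m$ is the stochastic integral in \eqref{loc} and
\begin{align*}
Y_t={}&(|u_0|\vartheta(u_0),\chi)
+\delta\int_0^t((h_s+c\cE_s)_+,\chi)\,ds\\
&+\int_0^t(\vartheta(u_s),\chi|f^0_s|+|f_s|\,|D\chi|)\,ds .
\end{align*}
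The process $Y$ does not depend on $n$, and $Y_\tau\to0$ (a.s.) as
$\delta\downarrow0$. We apply Lemma \ref{dom}(i), let $n\to\infty$ by
Fatou's lemma, and then let $\delta\downarrow0$. This gives
\eqref{energy} and completes the proof. \qed

\section{Proof of Theorems \ref{main} and \ref{one} and
Corollary \ref{cor}}\label{secmain}

Fix $\kappa\in C_0^\infty(C_1)$ such that $0\le\kappa\le1$ and
$\kappa=1$ on $C_{1/2}$.

\smallskip
\textbf{Proof of Theorem \ref{main}.}
We first check that \eqref{extra} holds. The argument for Theorem
\ref{local}(iii) needs \eqref{loc} only for $t<\tau$, where it was
proved without \eqref{extra}. Thus $h=0$ almost everywhere on $\{u=0\}$.
If $p\le2$, then $(1+|u|)^{-1}\le|u|^{p-2}$ for $u\ne0$, and
\eqref{extra} follows from \eqref{plus}. If $p>2$, then \eqref{plus}
gives $h_+I_{|u|\ge1}\in L_1(Q_\infty)$, and we need to show that
\begin{equation}\label{small}
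|g|^2I_{|u|\le1}\in L_1(Q_R)\quad\text{(a.s.)}.
\end{equation}
This is enough because $|f^iD_iu|\le\cE$.

Take $\chi\ge0$, equal to one on $C_R$, and an even convex $\theta_1$ as
in Theorem \ref{local} which vanishes on $[-1,1]$ but not identically.
By \eqref{loc} for $t<\tau$ and the summability of
$\theta_1''(u)h_+$, the function $(\theta_1(u_t),\chi)$ is bounded on
$[0,\tau)$ (a.s.). Hence so is $(|u_t|,\chi)$. Now use \eqref{loc} with
$\theta=\Theta_4$. All its terms other than
$\frac12\int_0^t(\Theta_4''(u_s)|g_s|^2,\chi)\,ds$ are bounded on
$[0,\tau)$, so this one is bounded too, and \eqref{small} follows. Thus
Theorem \ref{local} applies on $[0,\tau]$.

Take continuous even functions $\lambda_n$ with compact support in
$\bR\setminus\{0\}$ such that $0\le\lambda_n\uparrow I_{a\ne0}$, and
define
$$
\theta_n(0)=\theta_n'(0)=0,\qquad
\theta_n''(a)=p(p-1)|a|^{p-2}\lambda_n(a).
$$
Then $\theta_n(a)\uparrow|a|^p$ and
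$0\le\theta_n'(a)\sign a\uparrow p|a|^{p-1}$. Let
$\chi_n=\kappa(\cdot/R_n)$. Each $\theta_n'$ is bounded and vanishes near
zero. By \eqref{infty} we can therefore choose $R_n$ so that
$R_{n+1}\ge2R_n$ and
$$
z^n_t:=-\int_0^t(\theta_n'(u_s)f^i_s,D_i\chi_n)\,ds\to0\quad\text{u.p.}
$$
Note that $\chi_n\uparrow1$. Formula \eqref{loc} for
$X^n_t=(\theta_n(u_t),\chi_n)$ reads $X^n=X^n_0+A^n-B^n+z^n+m^n$, where
$$
A^n_t=\int_0^t\big((\theta'_n(u_s)f^0_s)_+
+\theta_n''(u_s)(h_s)_+,\chi_n\big)\,ds,
$$
$B^n$ is the same expression with negative parts, and $m^n$ is the
stochastic integral of $\sigma^{nk}=(\theta_n'(u)g^k,\chi_n)$.

The integrands in $A^n$ and $B^n$ increase with $n$. By \eqref{plus},
Lemma \ref{dom}(ii) is applicable, and $X^n,A^n,B^n,m^n$ converge u.p.\
to finite continuous processes. The first three limits are identified,
for all $t$ at once, by the monotone convergence theorem. This proves
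(ii) and shows that $\|u_t\|_{L_p}$ is finite and continuous.

If $t_n\to t$, then by Theorem \ref{local}(i) each subsequence of
$u_{t_n}$ has a further subsequence converging to $u_t$ almost
everywhere. Since the norms converge, the Riesz--Scheff\'e lemma gives
$u_{t_n}\to u_t$ in $L_p$. The process is adapted because $L_p$ is
separable and all $(u_t,\phi)$ are adapted.

Finally, since $m^n$ converges u.p., $\sigma^n$ converges in
$L_2((0,\tau),\ell_2)$ in probability, and $m$ is the stochastic
integral of the limit. If $|u_t|^{p-1}g^k_t\in L_1$, the dominated
convergence theorem identifies this limit and gives \eqref{mart}. \qed

\smallskip
\textbf{Proof of Theorem \ref{one}} (recall that \eqref{extra} is
assumed).
For $a>0$ use \eqref{loc} with
$\theta_a(b)=a\Theta(b/a)/\Theta'(1)$. As $a\downarrow0$,
$\theta_a(b)\to|b|$ uniformly and $\theta_a'(b)\to\sign b$ boundedly.
Hence all terms not containing $h$ converge u.p., and so does the
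remaining one, to a continuous adapted process which we denote by
$-\Lambda_t(\chi)$. It is linear in $\chi$. Since
$0\le\theta_a''(b)\le Na^{-1}I_{|b|<a}$, \eqref{condone} shows that $h_+$
does not contribute to the limit. Thus $\Lambda_t(\chi)$ is increasing
if $\chi\ge0$.

Let $\chi_n=\kappa(2^{-n}\cdot)$. We apply Lemma \ref{dom}(ii) with
$X^n_t=(|u_t|,\chi_n)$ and
\begin{gather*}
A^n_t=\int_0^t((f^0_s\sign u_s)_+,\chi_n)\,ds,\qquad
z^n_t=-\int_0^t(f^i_s\sign u_s,D_i\chi_n)\,ds,\\
B^n_t=\int_0^t((f^0_s\sign u_s)_-,\chi_n)\,ds+\Lambda_t(\chi_n),
\end{gather*}
and finish as above, with $\Lambda_t=\lim_n\Lambda_t(\chi_n)$. \qed

\smallskip
\textbf{Proof of Corollary \ref{cor}.}
Assumption \ref{A2} with $q=2$ and \eqref{extra} hold, since
$\cE,h\in L_1(Q_R)$. Take $\lambda$ from Step 7 and an integer $l\ge p$.
Let $\chi=\kappa^l(\cdot/n)$, $\theta(0)=\theta'(0)=0$, and let
$\theta''(a)$ be the second derivative of $|a|^p$ multiplied by
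$\lambda(a/n)$. With $N$ independent of $n\ge1$,
$$
(\chi+|D\chi|)|\theta'|\le N(\chi\theta)^{1-1/p},\qquad
\chi\theta''\le N(\chi\theta)^{1-2/p},
$$
the last bound being read as $N$ if $p=2$. By H\"older's inequality the
drift of $X^n_t=(\theta(u_t),\chi)$ in \eqref{loc} is at most
$(1+X^n_t)b_t$, where
$$
b_t=N\big(\|f^0_t\|_{L_p}+\|f_t\|_{L_p}+\|g_t\|_{L_p}^2
+\|f_t\|_{L_p}\|Du_t\|_{L_p}\big).
$$
Hence $(1+X^n_t)\exp(-\int_0^tb_s\,ds)$ is dominated by
$1+\|u_0\|_{L_p}^p$ plus a local martingale starting at zero. By Lemma
\ref{dom}(i), $\sup_tX^n_t$ is bounded in probability, and by Fatou's
lemma $U:=\sup_{t\le\tau}\|u_t\|_{L_p}<\infty$ (a.s.). Now H\"older's
inequality gives \eqref{plus}, and also \eqref{infty}, because
$|f|I_{|u|>a}\le a^{1-p}|f|\,|u|^{p-1}$. So Theorem \ref{main} applies.

The estimate is obtained by the usual argument (cf.\ \cite{Kr10}).
Denote the two integrals in \eqref{est} by $\xi_1$ and $\xi_2$. By
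\eqref{ito} and the inequalities of H\"older, Davis, and Young,
\begin{align*}
EU^p&\le E\|u_0\|^p_{L_p}
+NE\big(U^{p-1}\xi_1+U^{p-2}\xi_2+U^{p-1}\xi_2^{1/2}\big)\\
&\le E\|u_0\|^p_{L_p}+\tfrac12EU^p+NE(\xi_1^p+\xi_2^{p/2}).
\end{align*}
We may assume that $E\|u_0\|_{L_p}^p<\infty$. Then $EU^p$ becomes finite
if we stop when $\|u_t\|_{L_p}$ reaches $\|u_0\|_{L_p}+n$. We absorb the
term $\frac12EU^p$ and let $n\to\infty$. \qed

\section{Two examples}\label{secex}

In both examples $\tau=1$, $g=0$, nothing depends on $(\omega,t)$, and
$f^0=-D_if^i$, so that \eqref{eq} holds. Let $b=x^1/|x|$, and let
$\kappa=\kappa(|x|)$ be smooth, nonincreasing, equal to one near the
origin, and of compact support. For odd $k$ the field $b^kx|x|^{-d}$ is
divergence free in the sense of distributions, since $b^k$ has zero mean
over the unit sphere.

\begin{example}\label{ex1}
The theorem of \cite{Kr10} is false for each $p\in(1,2)$, even if all
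integrals in the formula converge absolutely. We adapt Zhikov's example
of the Lavrentiev phenomenon \cite{Zh}. Let $d=2$ and
$$
u=(2+b)\kappa,\quad f=-b\kappa x|x|^{-2},\quad f^0=b\kappa'|x|^{-1}.
$$
Then $u\in W^1_p$ and $f^j\in L_p$. Both terms in brackets in
\eqref{ito} are bounded and have compact support, and their sum is
$pb(2+b)^{p-1}(\kappa^p)'|x|^{-1}$. Its integral equals
$$
-p\int_0^{2\pi}(2+\cos\varphi)^{p-1}\cos\varphi\,d\varphi<0,
$$
although $\|u_t\|_{L_p}$ is constant.
\end{example}

\begin{example}\label{ex2}
In \eqref{energy} convergence to zero cannot be replaced with
boundedness. The singularity we use resembles that of Serrin's
solutions \cite{Se}. Let $d\ge3$, $q=2$, and
$$
u=b^3\kappa|x|^{2-d},\quad f=-b^3\kappa x|x|^{-d},\quad
f^0=b^3\kappa'|x|^{1-d}.
$$
Assumption \ref{A1} holds with $r<d/(d-1)$, and $h\le0$, so that
\eqref{extra} holds as well. Near the origin
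$h=-(d-2)b^6|x|^{2-2d}$ and $\cE\le Nb^4|x|^{2-2d}$. There, for
$\delta\le1/3$,
$$
\cE(1+|u|)^{-1-\delta}\le N|x|^{-d+(d-2)\delta}.
$$
Hence the expression in \eqref{energy} stays bounded. Take $\chi$
supported in $\{\kappa=1\}$. The drift in \eqref{loc} should vanish, but
by integrating along rays we find that it equals
$$
-\int_{\bR^d}f^iD_i(\chi\theta'(u))\,dx
=-\chi(0)\big(\theta'(\infty)-\theta'(-\infty)\big)
\int_{|x|=1}b_+^3\,dS .
$$
Theorem \ref{main} fails too. For $1<p<d/(d-2)$ conditions \eqref{infty}
and \eqref{plus} are satisfied, whereas near the origin $|u|^{p-2}h$ is
homogeneous of degree $-d-(d-2)(p-1)$ and is not summable.
\end{example}

\end{document}
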